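# Weak solutions of a viscous two-phase flow by confining the densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang and Shou on global weak solutions of two drag-coupled compressible Navier–Stokes systems, one of which has degenerate viscosity. The approximate densities are held between two constant obstacles. The reaction of the obstacles has a favourable sign in the energy, Bresch–Desjardins and Mellet–Vasseur estimates. As a result, the construction needs neither strong solutions nor an artificial pressure. We also recover convergence to equilibrium, with a rate.

## 1. Introduction

On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider

$$
\begin{aligned}
&n_t+\operatorname{div}(nv)=0,\\
&(nv)_t+\operatorname{div}(nv\otimes v)+\nabla n=\eta\operatorname{div}(n\mathbb Dv)+\kappa n(u-v),\\
&\rho_t+\operatorname{div}(\rho u)=0,\\
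&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=Lu+\kappa n(v-u).
\end{aligned}\tag{1}
$$

Here $p(\rho)=A\rho^\gamma$ with $\gamma>3/2$, and $Lu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u$. The constants $A,\kappa,\eta,\mu$ and $\nu:=2\mu+\lambda$ are positive.

We write $(\nabla v)_{ij}=\partial_jv_i$ and take the divergence of a matrix row by row. The symmetric and antisymmetric parts of $\nabla v$ are $\mathbb Dv$ and $\mathbb Av$. For weak solutions, $n\mathbb Dv$ has its usual meaning [MV, LX]: it is the symmetric part of the distribution

$$
n\nabla v=\nabla(nv)-2\sqrt n\,v\otimes\nabla\sqrt n. \tag{2}
$$

(The weak form printed in [WS] omits the terms with $\nabla\sqrt n$, which are needed for consistency with (1).)

Let $Q=(0,T)\times\mathbb T^3$ and $L^aL^b=L^a(0,T;L^b(\mathbb T^3))$. The symbols $\int f=\langle f\rangle$ and $\|f\|_a$ refer to $\mathbb T^3$, and $\iint$ refers to $Q$. Put

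$$
H_1(n)=n\log n-n+1,\qquad H_2(\rho)=\frac{A(\rho^\gamma-\gamma\rho+\gamma-1)}{\gamma-1},\qquad \Psi(v)=(1+|v|^2)\log(1+|v|^2),
$$

$$
E=\int\Big(\tfrac12n|v|^2+\tfrac12\rho|u|^2+H_1(n)+H_2(\rho)\Big),\qquad
D=\int\Big(\kappa n|v-u|^2+\mu|\nabla u|^2+(\mu+\lambda)(\operatorname{div}u)^2\Big).
$$

By conservation of mass, replacing $H_2$ by $A\rho^\gamma/(\gamma-1)$ changes $E$ only by a constant. The viscous part of $D$ is at least $\min(\mu,\nu)\|\nabla u\|_2^2$.

**Theorem.** Let the initial densities $n_0,\rho_0\ge0$ and momenta $n_0v_0,\rho_0u_0$ satisfy

$$
\sqrt{n_0}\in H^1,\qquad n_0\Psi(v_0)\in L^1,\qquad \rho_0\in L^\gamma,\qquad \rho_0|u_0|^2\in L^1,
$$

and let $E_0$ be their energy. There is a global solution $(n,v,\rho,u)$ of (1) in distributions, with $n,\rho\ge0$, such that the following hold for every $T$.

**(a)** We have $\sqrt n\in L^\infty H^1$, $\rho\in L^\infty L^\gamma\cap L^{5\gamma/3-1}(Q)$, $u\in L^2H^1$, $\sqrt n\,v,\sqrt\rho\,u\in L^\infty L^2$ and $\sqrt n(v-u)\in L^2(Q)$. The functions $n,nv,\rho,\rho u$ are weakly continuous in time and take the initial data. If $\beta\in C^1$ and $\beta'$ vanishes for large arguments, then

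$$
\beta(\rho)_t+\operatorname{div}(\beta(\rho)u)+(\rho\beta'(\rho)-\beta(\rho))\operatorname{div}u=0,
$$

with initial value $\beta(\rho_0)$.

**(b)** The quantities $\langle n\rangle$, $\langle\rho\rangle$ and $\langle nv+\rho u\rangle$ are conserved, and

$$
\int_0^\infty(-\chi'E+\chi D)\,dt\le\chi(0)E_0\qquad\text{for }0\le\chi\in C_c^1([0,\infty)). \tag{3}
$$

In particular, outside a null set of times, $E$ is nonincreasing and $E(t)+\int_0^tD\le E_0$.

**(c)** With $C$ independent of $T$,

$$
\operatorname*{ess\,sup}_{t<T}\|\nabla\sqrt n\|_2^2+\iint|\nabla\sqrt n|^2\le C,\qquad
\operatorname*{ess\,sup}_{t<T}\int n\Psi(v)\le C_T .
$$

**(d)** Let $n_c=\langle n_0\rangle$ and $\rho_c=\langle\rho_0\rangle$. Suppose $M:=n_c+\rho_c>0$, and let $u_c=\langle n_0v_0+\rho_0u_0\rangle/M$. For $1\le q<3$,

$$
\lim_{t\to\infty}\int\Big(n|v-u_c|^2+\rho|u-u_c|^2+|n-n_c|^q+|\rho-\rho_c|^\gamma\Big)=0 .
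$$

Moreover $E(t)-E_\infty=o(1/t)$, where $E_\infty$ is the energy of $(n_c,u_c,\rho_c,u_c)$.

### Previous results

Parts (a)–(c) contain Theorem 1.1 of Wang and Shou [WS], and (d) contains their Theorem 1.2. They make the slightly stronger assumption $n_0|v_0|^{2+\eta_0}\in L^1$ and give no rate.

To my knowledge, theirs is the only previous proof. Following Li and Xin [LX], it adds a 4-Laplacian of $\sqrt n$, singular terms $n^{-12}$ and high-order damping, together with density diffusion and an artificial pressure. It then constructs global *strong* solutions of that system. This takes a local existence theory, De Giorgi iterations, gradient estimates for parabolic $p$-Laplace equations and a higher-order bootstrap.

For a single degenerate fluid, another route is due to Vasseur and Yu [VY]; see also [LV]. It passes through the damped quantum Navier–Stokes system, which has its own hierarchy of approximations.

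For constant viscosities, the standard construction is the three-level scheme of [FNP], building on Lions [L]. An alternative based on Bresch–Jabin compactness is given in [CMZ]. The recent preprints [HPZ, LZ] go below $\gamma=3/2$ for a single fluid, still using artificial pressure. We do not consider that range.

### What is new

The contribution is the proof, which has three new ingredients.

1. **Density bounds are imposed by obstacles.** A source term keeps each density in $[\delta,1/\delta]$. It acts only where the density is constant, and this makes it compatible with the Bresch–Desjardins entropy. A weak velocity obtained by Galerkin's method is then regular enough for every estimate. The whole strong-solution theory described above is unnecessary.
2. **There are two limits in total, including the Galerkin limit.** The upper obstacle replaces the artificial pressure. It also lets the diffusion of $\rho$ vanish together with the Galerkin error. The initial data for fixed $\delta$ are simple truncations.
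3. **One entropy comparison gives the final compactness of $\rho$.** We need no bound on an oscillation defect measure, and no preliminary proof that the limit is renormalized.

Several ideas are borrowed. The effective velocity is from [BD], and the logarithmic multiplier and its use for compactness are from [MV]. Cubic damping was used to justify that multiplier for weak solutions in [VY]. The effective flux, density diffusion and truncations are from [L, F, FNP]. A related use of centred oscillations to control the source in the truncated equation appears in [Y]. Pressure tests were used to prove decay in [FZZ, PS].

No existence or stability theorem for a fluid system is quoted. If $M=0$ the zero solution works, so we assume $M>0$. We pass to subsequences, diagonally in $T$, without comment.

## 2. Tools

Besides linear parabolic theory, Schauder's theorem, the Aubin–Lions–Simon lemma [S] and standard inequalities, we use three classical facts. Let $K=\nabla\Delta^{-1}$, where $\Delta^{-1}$ annihilates constants. Convergence in $C_wL^a$ means weak convergence in $L^a$, uniformly on $[0,T]$.

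**(F1) Arzelà–Ascoli.** Let $6/5<a<\infty$. A bounded sequence $f_j$ in $L^\infty L^a$, each of whose Fourier coefficients is equicontinuous in time, has a subsequence converging in $C_wL^a$, hence in $C([0,T];H^{-1})$. If also $u_j\rightharpoonup u$ in $L^2H^1$, then $f_ju_j\rightharpoonup fu$ in $L^1(Q)$.

**(F2) Renormalization [DL].** Suppose $f_t+\operatorname{div}(fu)=h$ with $f\in L^\infty(Q)$, $u\in L^2H^1$ and $h\in L^2(Q)$. Then $f\in C([0,T];L^1)$, and for $\beta\in C^1$,

$$
\beta(f)_t+\operatorname{div}(\beta(f)u)+(f\beta'(f)-\beta(f))\operatorname{div}u=\beta'(f)h. \tag{4}
$$

By approximation, (4) extends to $\beta(f)=\min(f,k)$ with $\beta'(f)=\mathbf 1_{f\le k}$.

**(F3) Div–curl lemma** (see [FNP]). Put $\mathcal C(b,m)=(\nabla Kb)m-bK\operatorname{div}m$. If $b_j\rightharpoonup b$ in $L^q$ and $m_j\rightharpoonup m$ in $L^a$, with $a,q<\infty$ and $1/c=1/a+1/q<1$, then $\mathcal C(b_j,m_j)\rightharpoonup\mathcal C(b,m)$ in $L^c$.

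Indeed, with $R=K\operatorname{div}$ and $U=be_i$, the $i$-th component is $RU\cdot(m-Rm)-(U-RU)\cdot Rm$. Each term pairs a gradient with a divergence-free field. This also shows that $\int\mathcal C(b,m)=0$.

All our information about the pressure comes from one identity. Suppose

$$
m_t+\operatorname{div}(m\otimes u)+\nabla P=Lu+F,\qquad b_t+\operatorname{div}(bu)=h. \tag{5}
$$

Assume $u\in L^2H^1$, $m\in L^\infty L^a$ for some $a>6/5$, $P\in L^c(Q)$ for some $c>1$, $F\in L^1(Q)$, $b\in L^\infty(Q)$ and $h\in L^2(Q)$. Testing with $\chi Kb$, where $\chi\in C_c^\infty(0,T)$, gives

$$
\iint\chi(P-\nu\operatorname{div}u)(b-\langle b\rangle)
=-\iint\chi'\,m\cdot Kb-\iint\chi\big(F\cdot Kb+m\cdot Kh+u\cdot\mathcal C(b,m)\big). \tag{6}
$$

The test is justified by mollifying $b$ in space, since $Kb\in L^\infty W^{1,q}$ for all $q<\infty$ and $Kb_t\in L^2L^6$.

**Lemma 1 (effective flux).** Let $(m,u,P,F,b,h)$ be as above. Suppose a sequence satisfies (6) up to an error $o(1)$ for each $\chi$, and that

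- $m_j\to m$ in $C_wL^a$, and $b_j\to b$ in $C_wL^q$ for all $q<\infty$;
- $u_j,P_j,F_j,h_j$ converge weakly to $u,P,F,h$ in the spaces above.

Then, for every $t\le T$,

$$
\int_0^t\!\!\int(P_j-\nu\operatorname{div}u_j)(b_j-b)\to0 .
$$

*Proof.* By compact embedding, $Kb_j\to Kb$ uniformly and $\Delta^{-1}\operatorname{div}m_j\to\Delta^{-1}\operatorname{div}m$ in $L^2(Q)$. Note that $\int m\cdot Kh=-\int h\,\Delta^{-1}\operatorname{div}m$. By (F3) with $q$ large, $\mathcal C(b_j,m_j)$ converges in $H^{-1}$ at each time, boundedly, and hence in $L^2H^{-1}$.

Thus the right side of (6) converges, and so does the left side. Since $\langle b_j\rangle\to\langle b\rangle$ uniformly, $\iint\chi(P_j-\nu\operatorname{div}u_j)(b_j-b)\to0$. The integrand is equi-integrable, so $\chi$ may be replaced by $\mathbf 1_{(0,t)}$. ∎

## 3. The confined system

Fix $\delta\in(0,1/2)$, and write $S=S^+-S^-$ for the decomposition into positive and negative parts. Call a pair $(r,S)$ *admissible* if $\delta\le r\le1/\delta$, $S\in L^2(Q)$ and

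$$
S^+(r-\delta)^+=S^-(\delta^{-1}-r)^+=0. \tag{7}
$$

Thus mass is added only where $r=\delta$ and removed only where $r=1/\delta$.

Admissibility is *closed* in the following sense. Suppose $(r_j,S_j)$ satisfy (7), $r_j\to r\in[\delta,1/\delta]$ strongly in $L^2(Q)$, and $S_j\rightharpoonup S$ in $L^2(Q)$. Weak limits of $S_j^\pm$ satisfy (7) with $r$, so they live on disjoint sets. Hence $S_j^\pm\rightharpoonup S^\pm$ and $(r,S)$ is admissible.

Let $\mathcal T_N$ be the space of vector fields with frequencies in $[-N,N]^3$, and let $\Pi_N$ be the corresponding Fourier projection. Put

$$
W=H^1(0,T;L^2)\cap L^2H^2\subset C([0,T];H^1),\qquad X=L^2H^1\cap L^4(Q).
$$

**Lemma 2.** Let $\varepsilon>0$ and $V\in C([0,T];\mathcal T_N)$, and let $r^0\in H^1$ take values in $[\delta,1/\delta]$. There is a unique admissible pair with $r\in W$ and

$$
r_t+\operatorname{div}(rV)=\varepsilon\Delta r+S,\qquad r(0)=r^0. \tag{8}
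$$

Bounded sets of $V$ give bounded sets in $W\times L^2(Q)$.

Moreover, any admissible solution with $r\in W$, even for $V\in L^2H^1$, satisfies

$$
\nabla r=0\ \text{ and }\ \nabla^2r=0\ \text{ a.e. on }Z:=\{r=\delta\}\cup\{r=1/\delta\},\qquad S=\mathbf 1_Z\,r\operatorname{div}V. \tag{9}
$$

*Proof.* Replace $S$ by $-j\zeta(r)$, where $\zeta(r)=(r-1/\delta)^+-(\delta-r)^+$. The resulting equation is a Lipschitz perturbation of a linear parabolic equation, so it is solvable in $W$.

The function $\zeta$ is nondecreasing and $\zeta(1)=0$. Testing with $r-1$ and $-\Delta r$ therefore bounds $r$ in $L^\infty H^1\cap L^2H^2$, uniformly in $j$. Since $\zeta(r^0)=0$, testing with $j\zeta(r)$ gives $\|j\zeta(r)\|_{L^2(Q)}\le\|\operatorname{div}(rV)\|_{L^2(Q)}$. So $r$ is bounded in $W$, and closedness gives a solution as $j\to\infty$.

Two admissible pairs satisfy $(S-\tilde S)(r-\tilde r)\le0$, so Gronwall's lemma gives uniqueness.

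The derivatives of a Sobolev function vanish a.e. on each of its level sets. Apply this to $r$, and then to $\nabla r$. On $Z$, equation (8) reduces to $S=r\operatorname{div}V$. ∎

The approximate system asks that $(n,S)$ and $(\rho,\sigma)$ be admissible and that

$$
\begin{aligned}
&n_t+\operatorname{div}J=S,\\
&(nv)_t+\operatorname{div}(v\otimes J)+S^-v=\eta\operatorname{div}(n\mathbb Dv)+G,\\
&\rho_t+\operatorname{div}(\rho u-\varepsilon\nabla\rho)=\sigma,\\
&(\rho u)_t+\operatorname{div}\big(u\otimes(\rho u-\varepsilon\nabla\rho)\big)+\sigma^-u+\nabla p(\rho)=Lu+\kappa n(v-u),
\end{aligned}\tag{10}
$$

where

$$
J=nv-\delta\nabla n,\qquad G=-\nabla n-\delta n|v|^2v+\kappa n(u-v).
$$

The terms $S^-v$ and $\sigma^-u$ say that removed mass takes its momentum with it, while added mass arrives at rest.

Let $n^0,\rho^0$ be the pointwise projections of $n_0,\rho_0$ onto $[\delta,1/\delta]$. Let $v^0=v_0\mathbf 1_{n_0\ge\delta}$ and $u^0=u_0\mathbf 1_{\rho_0\ge\delta}$, which lie in $L^2$. This truncation does not increase the energy, $\|\nabla\sqrt n\|_2$ or $\int n\Psi(v)$. The initial densities and momenta converge in $L^1$ as $\delta\to0$.

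**Proposition 3.** System (10) with $\varepsilon=0$ and these data has a global weak solution with

$$
n\in W,\qquad v,\nabla n\in X,\qquad u\in L^2H^1,\qquad \|\sigma/\rho\|_{L^2(Q)}\le C,
$$

where $C$ is independent of $\delta$ and $T$. It satisfies (3) with $D$ replaced by $D+D_\delta$, where

$$
D_\delta=\int\Big(\eta n|\mathbb Dv|^2+\delta n|v|^4+|S|\big(\tfrac12|v|^2+|H_1'(n)|\big)+|\sigma|\big(\tfrac12|u|^2+|H_2'(\rho)|\big)\Big).
$$

*Proof.* In this proof, bounds may depend on $\delta$ and $T$. We write $(r,V)$ for either phase.

**Step 1: Galerkin solutions.** Take $\varepsilon=1/N$. We seek $v,u\in\mathcal T_N$, with initial values $\Pi_Nv^0,\Pi_Nu^0$, that solve the momentum equations projected by $\Pi_N$.

Given trial velocities in the ball of radius $R_0$ in $C([0,t_*];\mathcal T_N^2)$, solve the density equations by Lemma 2. Define new velocities by

$$
\Pi_N(rV)(t)=\Pi_N(rV)(0)+\int_0^t\Pi_N(\text{remaining terms, evaluated at the trial velocities}).
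$$

The map $V\mapsto\Pi_N(rV)$ on $\mathcal T_N$ has an inverse of $L^2$ norm at most $1/\delta$. The integrand is bounded by $C(N,\delta,R_0)$: use (9), and integrate by parts to remove derivatives from $r$. So the ball is preserved if $R_0=1+\delta^{-2}\|(v,u)(0)\|_2$ and $t_*=t_*(N,\delta,R_0)$ is small.

The map is compact because $W$ embeds compactly in $C([0,t_*];L^2)$. It is continuous by uniqueness in Lemma 2 and closedness. Schauder's theorem gives a local solution.

Test the four equations with $H_1'(n)-|v|^2/2$, $v$, $H_2'(\rho)-|u|^2/2$ and $u$. Since $H_i'(\delta)<0<H_i'(1/\delta)$ and $S/2+S^-=|S|/2$, we get

$$
E'+D+D_\delta+\int\big(\delta H_1''(n)|\nabla n|^2+N^{-1}H_2''(\rho)|\nabla\rho|^2\big)=0. \tag{11}
$$

This bounds the velocities in $L^2$, so the solution $(n_N,v_N,\rho_N,u_N)$ continues for all time.

**Step 2: the limit $N\to\infty$, except for the pressure.** By (11), (9) and Korn's inequality, $v_N,u_N$ are bounded in $L^\infty L^2\cap L^2H^1$, and $v_N$ is bounded in $L^4(Q)$. Also $S_N$, $\sigma_N$ and $N^{-1/2}\nabla\rho_N$ are bounded in $L^2(Q)$.

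Test the first equation with $-\Delta n_N$ and use $\|\nabla n\|_4^2\le C\|n\|_\infty\|\Delta n\|_2$. This gives

$$
\tfrac12\tfrac d{dt}\|\nabla n_N\|_2^2+\delta\|\Delta n_N\|_2^2\le C\|v_N\|_4\|\Delta n_N\|_2^{3/2}+C\|\nabla v_N\|_2\|\Delta n_N\|_2 .
$$

Hence $n_N$ is bounded in $W$, $\nabla n_N$ is bounded in $X$, and $n_N\to n$ in $L^2H^1$.

Apply (F1) first to $r_N$ and then to $r_NV_N$. We obtain $r_N\to r$ in $C_wL^q$ for all $q<\infty$, $r_NV_N\to rV$ in $C_wL^2$, and $r_NV_N\otimes V_N\rightharpoonup rV\otimes V$. Therefore

$$
\delta\iint|V_N-V|^2\le\iint r_N|V_N-V|^2\to0 .
$$

The first two equations of (10) now pass to the limit. The last two become (5), with $m=\rho u$, $b=\rho$ and $h=\sigma$. Here $\sigma,P,F$ are the weak limits of $\sigma_N$, $p(\rho_N)$ and $F_N=\kappa n_N(v_N-u_N)-\sigma_N^-u_N$.

**Step 3: strong convergence of $\rho_N$.** Put $b_N=\Pi_N\rho_N$. The $\Pi_N$ are uniformly bounded on $L^q$ for $1<q<\infty$, and $\|(1-\Pi_N)f\|_2\le N^{-1}\|\nabla f\|_2$. So $b_N-\rho_N\to0$ in $L^q(Q)$ and $b_N\to\rho$ in $C_wL^q$, for all $q<\infty$. Moreover,

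$$
(b_N)_t+\operatorname{div}(b_Nu_N)=\Pi_N\sigma_N+\operatorname{div}e_N,
$$

$$
e_N=N^{-1}\nabla b_N+(b_N-\rho_N)u_N+(1-\Pi_N)(\rho_Nu_N).
$$

Each term of $e_N$ tends to zero in $L^2(Q)$. For the second, use the bound on $u_N$ in $L^{10/3}(Q)$. For any smooth $\tilde u$, the norm of the third is at most $\delta^{-1}\|u_N-\tilde u\|_{L^2(Q)}+N^{-1}\|\nabla(\rho_N\tilde u)\|_{L^2(Q)}$, and we may take $\tilde u$ close to $u$.

The field $\chi Kb_N$ is a valid Galerkin test function. It gives (6), with $h_N=\Pi_N\sigma_N$, up to the two terms

$$
\iint\chi\rho_Nu_N\cdot K\operatorname{div}e_N=o(1),\qquad
N^{-1}\iint\chi(u_N\otimes\nabla\rho_N):\nabla Kb_N=O(N^{-1/2}).
$$

Lemma 1 and the monotonicity of $p$ yield

$$
\nu\int_0^t\!\!\int(\rho_N-\rho)\operatorname{div}u_N=\int_0^t\!\!\int(p(\rho_N)-p(\rho))(\rho_N-\rho)+o(1)\ge o(1).
$$

Test the equation for $\rho_N$ with $\log\rho_N$, and apply (F2) to $H_1(\rho)$. Subtracting,

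$$
\int\big(H_1(\rho_N)-H_1(\rho)\big)(t)\le\int_0^t\!\!\int\big(\sigma_N(\log\rho_N-\log\rho)-(\rho_N-\rho)\operatorname{div}u_N\big)+o(1).
$$

The term with $\sigma_N$ is nonpositive by (7), because $\delta\le\rho\le1/\delta$. Since $H_1$ is uniformly convex on this interval and $\rho_N(t)\rightharpoonup\rho(t)$, we get $\rho_N(t)\to\rho(t)$ in $L^2$.

Hence $P=p(\rho)$, the pair $(\rho,\sigma)$ is admissible, and $\sigma_N^\pm\rightharpoonup\sigma^\pm$. The bound on $\sigma/\rho$ follows from $|\sigma_N|/\rho_N\le|\operatorname{div}u_N|$. Finally, (11) gives the energy inequality by lower semicontinuity. For the terms $|S_N||v_N|^2$ and $|\sigma_N||u_N|^2$, truncate the squares before taking the limit. ∎

## 4. Estimates independent of $\delta$

We work with the solution of Proposition 3, for small $\delta$. From now on, $C$ is independent of $\delta$ and $T$, and $C_T$ is independent of $\delta$. We know that $E\le E_0$ and $\int_0^\infty(D+D_\delta)\le E_0$.

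### 4.1. A chain rule

**Lemma 4.** Let $y\in X$ solve

$$
(ny)_t+\operatorname{div}(y\otimes J)+S^-y=f\in X'=L^2H^{-1}+L^{4/3}(Q),
$$

with initial value in $L^2$. If $\Phi\in C^2(\mathbb R^3)$ has bounded Hessian, then for a.e. $t$,

$$
\Big[\int n\Phi(y)\Big]_0^t+\int_0^t\!\!\int\Big(S^+\big(y\cdot\Phi'(y)-\Phi(y)\big)+S^-\Phi(y)\Big)=\int_0^t\langle f,\Phi'(y)\rangle .
$$

*Proof.* Multiplication by $n^{\pm1}$ is bounded on $X$, because $\delta\le n\le1/\delta$ and $\nabla n\in L^4(Q)$. In particular $J\in X$ and $(ny)_t\in X'$.

Define $y_\alpha$ by letting $ny_\alpha$ be a spatial mollification of $ny$. Then

$$
(n\Phi(y_\alpha))_t=(ny_\alpha)_t\cdot\Phi'(y_\alpha)+n_t\big(\Phi(y_\alpha)-y_\alpha\cdot\Phi'(y_\alpha)\big).
$$

As $\alpha\to0$, we have $y_\alpha\to y$ in $X$, $(ny_\alpha)_t\to(ny)_t$ in $X'$, and $\Phi'(y_\alpha)\rightharpoonup\Phi'(y)$ in $X$. The last bracket converges in $L^2(Q)$. So the integrated identity holds for $y$. Insert the equations for $ny$ and $n$. The terms containing $J$ add up to $-\operatorname{div}(J\Phi(y))$, whose integral is zero. ∎

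### 4.2. The Bresch–Desjardins estimate

Let $\varphi=\log n$ and $w=v+\eta\nabla\varphi\in X$. Differentiating $n_t+\operatorname{div}(n(v-\delta\nabla\varphi))=S$ gives

$$
(n\nabla\varphi)_t+\operatorname{div}(\nabla\varphi\otimes J)=-\operatorname{div}(n(\nabla v)^{\mathsf T})+\delta\operatorname{div}(n\nabla^2\varphi)+\nabla S .
$$

The key point is that, by (9),

$$
S\nabla\varphi=0,\qquad S\operatorname{div}w=S\operatorname{div}v=\mathbf 1_Z\,n(\operatorname{div}v)^2\ge0 .
$$

Thus $w$ satisfies the equation of Lemma 4 with

$$
f=\eta\operatorname{div}(n\mathbb Av)+\eta\delta\operatorname{div}(n\nabla^2\varphi)+\eta\nabla S+G.
$$

Apply the lemma with $\Phi(y)=|y|^2/2$ to $w$ and to $v$, and subtract. Since $|S||w|^2=|S||v|^2$, we obtain

$$
\begin{aligned}
&\frac1{2\eta}\Big[\int n(|w|^2-|v|^2)\Big]_0^t+\int_0^t\!\!\int\Big(n|\mathbb Av|^2+n|\nabla\varphi|^2+\delta\eta\, n|\nabla^2\varphi|^2+S\operatorname{div}v\Big)\\
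&\qquad=\int_0^t\!\!\int n\Big(|\mathbb Dv|^2-\delta\nabla^2\varphi:\mathbb Dv+\delta\operatorname{div}(|v|^2v)+\kappa(u-v)\cdot\nabla\varphi\Big).
\end{aligned}
$$

We have $|\operatorname{div}(|v|^2v)|\le4|v|^2|\mathbb Dv|$. Young's inequality absorbs $\nabla^2\varphi$ and $\nabla\varphi$ into the left side and leaves $C\int_0^t(D+D_\delta)\le C$. Hence

$$
\operatorname*{ess\,sup}_{t>0}\|\sqrt n\|_{H^1}^2+\int_0^\infty\!\!\int\big(n|\nabla v|^2+|\nabla\sqrt n|^2\big)\le C. \tag{12}
$$

In particular $\|n\|_3\le C$.

### 4.3. The sources and the mean velocity

We have $|H_1'(n)|=|\log\delta|$ where $S\ne0$, and $H_2'(\rho)\ge c\delta^{1-\gamma}$ where $\sigma<0$. The bounds on $D_\delta$ and $\sigma/\rho$, with Cauchy–Schwarz, give

$$
\iint|S|(1+|v|)\le C|\log\delta|^{-1/2},\qquad
\iint\sigma^-(1+|u|)\le C\delta^{(\gamma-1)/2},\qquad
\|\sigma^+\|_{L^2(Q)}\le C\delta. \tag{13}
$$

So $\langle n+\rho\rangle\ge M/2$ at all times if $\delta$ is small, and $\bar u:=\langle nv+\rho u\rangle/\langle n+\rho\rangle$ is bounded. The identity

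$$
\langle n+\rho\rangle(\langle u\rangle-\bar u)=\langle n(u-v)\rangle-\big\langle(n+\rho)(u-\langle u\rangle)\big\rangle
$$

and the bound $\|n+\rho\|_{6/5}\le C$ give

$$
\|u-\bar u\|_{H^1}^2\le CD,\qquad\text{hence}\qquad\|u\|_{L^2H^1}\le C_T. \tag{14}
$$

### 4.4. The Mellet–Vasseur estimate

For $k\ge1$, define $\Phi_k$ by $\Phi_k(0)=0$ and

$$
\Phi_k'(v)=g(|v|)v,\qquad g(s)=1+\log\frac{1+s^2}{1+s^2/k}.
$$

Then $0\le sg'(s)\le2$ and $1\le g(s)\le C(1+s^2)^{1/4}$, uniformly in $k$. Each $\Phi_k$ is convex and nonnegative with bounded Hessian, and $2\Phi_k\uparrow\Psi$.

Apply Lemma 4 to $v$ and $\Phi_k$. Both source terms on the left are nonnegative. Since $|v||\nabla(g(|v|))|\le2|\nabla v|$, the right side satisfies

$$
\begin{aligned}
\langle f,gv\rangle&\le\int n\big(-\eta g|\mathbb Dv|^2+g\operatorname{div}v+2\eta|\nabla v|^2+2|\nabla v|+\kappa g|u||v|\big)\\
&\le C\int n\big(1+|v|^2+|\nabla v|^2\big)+C\|u\|_6\|n\|_3^{1/4}\Big(\int n(1+|v|^2)\Big)^{3/4}.
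\end{aligned}
$$

Integrate in time, use (12) and (14), and let $k\to\infty$. This gives

$$
\operatorname*{ess\,sup}_{t<T}\int n\Psi(v)\le C_T. \tag{15}
$$

### 4.5. The pressure estimate

Let $\theta=2\gamma/3-1$ and $Y=\iint\rho^{\gamma+\theta}$, which is finite because $\rho\le1/\delta$. By (F2), we may use (6) with

$$
m=\rho u,\qquad F=\kappa n(v-u)-\sigma^-u,\qquad b=\rho^\theta,\qquad h=\rho^\theta\big((1-\theta)\operatorname{div}u+\theta\sigma/\rho\big).
$$

Let $\chi\uparrow1$ with $\int|\chi'|\le2$. In the limit, the left side is at least $AY-C_T(1+Y^{\theta/(\gamma+\theta)})$. We estimate the right side using

$$
\|b\|_{\gamma/\theta}+\|m\|_{2\gamma/(\gamma+1)}\le C,\qquad\|m\|_{6\gamma/(\gamma+6)}\le C\|u\|_6 .
$$

*Time cutoff and drag.* By Sobolev's inequality, $Kb$ is bounded in $L^\infty L^3$ and in $L^\infty L^{2\gamma/(\gamma-1)}$. Also $n(v-u)$ is bounded in $L^2L^{3/2}$. So these terms are at most $C_T$.

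*Obstacle.* We have $\|Kb\|_\infty\le C\|\rho^\theta\|_4\le C\delta^{-(\theta-\gamma/4)^+}$, and $\theta-\gamma/4<(\gamma-1)/2$. By (13), the term with $\sigma^-u$ is bounded.

*Commutator.* Since $1/3+1/\gamma+\theta/\gamma=1$, we have $|\int u\cdot\mathcal C(b,m)|\le C\|u\|_6^2$.

*The term with $h$.* Put $\psi=\Delta^{-1}\operatorname{div}m$ and $q=(10\gamma-6)/(\gamma+3)>2$. The Gagliardo–Nirenberg and Sobolev inequalities give

$$
\|\psi\|_q^q\le C\|\nabla\psi\|_{6\gamma/(\gamma+6)}^2\|\psi\|_{6\gamma/(\gamma+3)}^{q-2}\le C\|u\|_6^2 .
$$

Since $1/q+1/2+\theta/(\gamma+\theta)=1$, it follows that $\iint|\psi h|\le C_TY^{\theta/(\gamma+\theta)}$.

Altogether $Y\le C_T(1+Y^{\theta/(\gamma+\theta)})$, and therefore

$$
\iint\rho^{5\gamma/3-1}\le C_T. \tag{16}
$$

## 5. Removing the obstacles: proof of (a)–(c)

We now index the solutions by $\delta$ and let $\delta\to0$. The added terms vanish in distributions. Indeed, (13) handles the sources, $\delta\nabla n_\delta$ and $\delta v_\delta\otimes\nabla n_\delta$ are $O(\delta)$ in $L^1(Q)$, and $\delta\iint n_\delta|v_\delta|^3\le C_T\delta^{1/4}$.

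### 5.1. The degenerate phase

We argue as in [MV]. By (12) and (9), $n_\delta$ is bounded in $L^\infty W^{1,3/2}$ and its time derivative is bounded in $L^2W^{-1,3/2}$. By (2) and (12), $n_\delta v_\delta$ is bounded in $L^2W^{1,1}$, and by (10) its time derivative is bounded in $L^1H^{-3}$.

Hence $n_\delta\to n$ in $C([0,T];L^q)$ for $q<3$, and $n_\delta v_\delta$ converges in $L^1(Q)$. We may assume that both converge a.e. Also $\nabla\sqrt{n_\delta}\rightharpoonup\nabla\sqrt n$ in $L^2(Q)$.

Let $v=\lim v_\delta$ on $\{n>0\}$ and $v=0$ elsewhere. Part (c) follows from (12), (15), weak lower semicontinuity and Fatou's lemma.

Let $\pi_\ell$ be the projection onto the ball of radius $\ell$ in $\mathbb R^3$. Then $\sqrt{n_\delta}\,\pi_\ell(v_\delta)\to\sqrt n\,\pi_\ell(v)$ a.e. and in $L^2(Q)$. By (15),

$$
\iint n_\delta|v_\delta-\pi_\ell(v_\delta)|^2\le\frac{C_T}{\log(1+\ell^2)},
$$

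and the same bound holds for the limit. So $\sqrt{n_\delta}\,v_\delta\to\sqrt n\,v$ in $L^2(Q)$.

By (14), $u_\delta\rightharpoonup u$ in $L^2H^1$. It follows that $\sqrt{n_\delta}(v_\delta-u_\delta)\rightharpoonup\sqrt n(v-u)$ in $L^2(Q)$. Using (2), we obtain the first two equations of (1), with their initial data.

### 5.2. The phase with constant viscosities

By (F1), $\rho_\delta\to\rho$ in $C_wL^\gamma$ and $\rho_\delta u_\delta\to\rho u$ in $C_wL^{2\gamma/(\gamma+1)}$. Since $2\gamma/(\gamma+1)>6/5$, also $\rho_\delta u_\delta\otimes u_\delta\rightharpoonup\rho u\otimes u$. By (16), $p(\rho_\delta)\rightharpoonup P$ in $L^{1+\theta/\gamma}(Q)$. So the last two equations of (1) hold, with their initial data and with $P$ in place of $p(\rho)$. It remains to prove that $\rho_\delta$ converges strongly.

Fix $k>1$ and let $b_\delta=\min(\rho_\delta,k)$, with $\delta<1/k$. By (F2),

$$
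(b_\delta)_t+\operatorname{div}(b_\delta u_\delta)=h_\delta:=k\mathbf 1_{\rho_\delta>k}\operatorname{div}u_\delta+\sigma_\delta^+ .
$$

By (F1), $b_\delta\to b\in[0,k]$ in every $C_wL^q$, and $b_t+\operatorname{div}(bu)=h$, where $h$ is the weak $L^2$ limit of $h_\delta$. The initial values converge strongly, to $\min(\rho_0,k)$.

Lemma 1 gives

$$
\begin{aligned}
\nu\int_0^t\!\!\int(b_\delta-b)\operatorname{div}u_\delta
&=\int_0^t\!\!\int(p(\rho_\delta)-p(b))(b_\delta-b)+o(1)\\
&\ge Ak^{\gamma-1}\int_0^t\!\!\int\mathbf 1_{\rho_\delta>k}(k-b)^2+o(1).
\end{aligned}\tag{17}
$$

Here we used that the integrand is nonnegative where $\rho_\delta\le k$, and that $k^\gamma-b^\gamma\ge k^{\gamma-1}(k-b)$.

We choose an entropy for which (17) absorbs the source $h$. On $[0,k]$ let

$$
B(z)=\Big(z+\frac1k\Big)\log\frac{z+1/k}{k+1/k}-z,\qquad\Lambda=\log(1+k^2).
$$

Then

$$
zB'-B=z-\frac{B'}k,\qquad B''=\frac1{z+1/k},\qquad 0\le-B'(z)\le\Lambda\,\frac{k-z}k .
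$$

The last inequality holds because $-B'$ is convex, with values $\Lambda$ at $0$ and $0$ at $k$. In particular $B'(b_\delta)h_\delta=B'(b_\delta)\sigma_\delta^+\le0$.

Apply (F2) to $B(b_\delta)$ and to $B(b)$, and subtract. Using (17) and then Young's inequality, we get

$$
\begin{aligned}
\int\big(B(b_\delta)-B(b)\big)(t)
&\le-\int_0^t\!\!\int\big((b_\delta-b)\operatorname{div}u_\delta+B'(b)h_\delta\big)+\frac{C_T\Lambda}k+o(1)\\
&\le\int_0^t\!\!\int_{\{\rho_\delta>k\}}\Big(\Lambda(k-b)|\operatorname{div}u_\delta|-\frac A\nu k^{\gamma-1}(k-b)^2\Big)+\frac{C_T\Lambda}k+o(1)\\
&\le\omega_k+o(1).
\end{aligned}
$$

Here $\omega_k=C_T(\Lambda^2k^{1-\gamma}+\Lambda/k)$, with $C_T$ independent of $k$. Thus $\omega_k\to0$ as $k\to\infty$.

By Taylor's formula,

$$
B(b_\delta)-B(b)\ge B'(b)(b_\delta-b)+\frac{(b_\delta-b)^2}{2(b_\delta+b+1)}.
$$

At each time, the integral of the linear term tends to zero. Cauchy–Schwarz and the mass bound give $\limsup_\delta\|(b_\delta-b)(t)\|_1\le C\omega_k^{1/2}$.

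Finally, $\|\rho_\delta-b_\delta\|_1\le Ck^{1-\gamma}$, and the same holds for $\rho-b$. Letting $k\to\infty$, we conclude that $\rho_\delta(t)\to\rho(t)$ in $L^1$ for every $t$.

### 5.3. Conclusion

By (16), $\rho_\delta\to\rho$ in $L^\gamma(Q)$ and $\rho\in L^{5\gamma/3-1}(Q)$. In particular $P=p(\rho)$. For $\beta$ as in (a), equation (4) for $\rho_\delta$ passes to the limit with its initial value, and its right side vanishes by (13).

The energies converge weakly in $L^1(0,T)$, and $\int\chi D$ is weakly lower semicontinuous. This gives (3). Weak continuity in time follows from the equations. Test functions independent of $x$ give the conservation laws. This proves (a)–(c). ∎

## 6. Large time: proof of (d)

Write $H(r|c)=H(r)-H(c)-H'(c)(r-c)$. By the conservation laws,

$$
\mathcal E:=E-E_\infty=\int\Big(\tfrac12n|v-u_c|^2+\tfrac12\rho|u-u_c|^2+H_1(n|n_c)+H_2(\rho|\rho_c)\Big).
$$

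A density of zero mass vanishes identically, and its terms are omitted. We show that $\mathcal E\in L^1(0,\infty)$.

The proof of (14) gives $\|u-u_c\|_{H^1}^2\le CD$. So the two kinetic terms are at most $CD$. Next,

$$
\int H_1(n|n_c)\le n_c^{-1}\|n-n_c\|_2^2\le C\|\nabla n\|_{3/2}^2\le C\|\nabla\sqrt n\|_2^2,
$$

which is integrable on $(0,\infty)$ by (c).

For the last term, use (6) with

$$
m=\rho(u-u_c),\qquad F=\kappa n(v-u),\qquad b=\min(\rho,2\rho_c),\qquad h=2\rho_c\mathbf 1_{\rho>2\rho_c}\operatorname{div}u.
$$

The equation for $b$ follows from (a) by approximation. We have $\langle b\rangle\le\rho_c$, and $\langle p(\rho)\rangle\ge p(\rho_c)$ by Jensen's inequality. Hence

$$
\int p(\rho)(b-\langle b\rangle)\ge I:=\int(p(\rho)-p(\rho_c))(b-\rho_c).
$$

Both the integrand of $I$ and $H_2(\rho|\rho_c)$ are comparable to $|\rho-\rho_c|^2$ for $\rho\le2\rho_c$, and to $\rho^\gamma$ for $\rho\ge2\rho_c$. In particular $\|b-\rho_c\|_2^2\le CI$.

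Since $\mathcal C(b,m)$ has mean zero, we may replace $u$ by $u-u_c$ in the commutator term. The remaining terms of (6) then satisfy

$$
\Big|\int m\cdot Kb\Big|\le C,\qquad
\Big|\int m\cdot Kh\Big|+\Big|\int u\cdot\mathcal C(b,m)\Big|\le CD,
$$

$$
\Big|\int F\cdot Kb\Big|+\Big|\int b\operatorname{div}u\Big|\le CD^{1/2}\|b-\rho_c\|_2\le C(DI)^{1/2}.
$$

Letting $\chi\uparrow1$ as before gives $\int_0^TI\le C+C\int_0^TD\le C$ for every $T$.

Thus $\mathcal E$ is integrable. It is also nonincreasing outside a null set, so $t\mathcal E(t)\le2\int_{t/2}^t\mathcal E\to0$ outside that set. This bound extends to all times, because the energy is a convex, weakly lower semicontinuous functional of the weakly continuous variables $(n,nv,\rho,\rho u)$.

The comparison for $H_2$ above now gives $\rho\to\rho_c$ in $L^\gamma$. Since $H_1(n|n_c)\ge c\min(|n-n_c|^2,|n-n_c|)$, we also have $n\to n_c$ in $L^1$. The uniform $L^3$ bound upgrades this to every $q<3$. ∎

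## References

- **[BD]** D. Bresch, B. Desjardins, *Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model*, Comm. Math. Phys. 238 (2003), 211–223.
- **[CMZ]** N. Chaudhuri, P. B. Mucha, E. Zatorska, *A new construction of weak solutions to compressible Navier–Stokes equations*, arXiv:2211.12189.
- **[DL]** R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
- **[F]** E. Feireisl, *On compactness of solutions to the compressible isentropic Navier–Stokes equations when the density is not square integrable*, Comment. Math. Univ. Carolin. 42 (2001), 83–98.
- **[FNP]** E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001), 358–392.
- **[FZZ]** D. Fang, R. Zi, T. Zhang, *Decay estimates for isentropic compressible Navier–Stokes equations in bounded domain*, arXiv:1104.2516.
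- **[HPZ]** G. Hong, H. Peng, C. Zhu, *Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier–Stokes system on tori for $\gamma>4/3$*, arXiv:2611.25843.
- **[L]** P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.
- **[LV]** I. Lacroix-Violet, A. Vasseur, *Global weak solutions to the compressible quantum Navier–Stokes equation and its semi-classical limit*, J. Math. Pures Appl. 114 (2018), 191–210.
- **[LX]** J. Li, Z. Xin, *Global existence of weak solutions to the barotropic compressible Navier–Stokes flows with degenerate viscosities*, arXiv:1504.06826.
- **[LZ]** Y. Liu, P. Zhang, *Compactness from fractional momentum bounds and weak solutions of the compressible Navier–Stokes equations*, arXiv:2611.27830.
- **[MV]** A. Mellet, A. Vasseur, *On the barotropic compressible Navier–Stokes equations*, Comm. Partial Differential Equations 32 (2007), 431–452.
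- **[PS]** Y.-F. Peng, X. Shi, *Exponential decay for Lions–Feireisl's weak solutions to the barotropic compressible Navier–Stokes equations in 3D bounded domains*, arXiv:1805.06352.
- **[S]** J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.
- **[VY]** A. Vasseur, C. Yu, *Existence of global weak solutions for 3D degenerate compressible Navier–Stokes equations*, Invent. Math. 206 (2016), 935–974.
- **[WS]** Y.-T. Wang, L.-Y. Shou, *Global existence and large time behavior of weak solutions to the two-phase flow*, arXiv:2203.02749.
- **[Y]** C. Yu, *Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier–Stokes*, arXiv:2610.12387.
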